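\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\calO{{\mathcal O}}
\newcommand\calI{{\mathcal I}}
\newcommand\calM{{\mathcal M}}
\newcommand\wa{\mathsf a}
\newcommand\wb{\mathsf b}
\DeclareMathOperator\init{in}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sym{Sym}

\title[Conormal bundles of subGrassmannians and plane partitions]
{Conormal bundles of subGrassmannians, loops,\\ and plane partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Knutson and Zinn-Justin on a line bundle
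over the conormal bundle of a subGrassmannian: its $K$-class is a loop model
partition function, its pushforward to a point is a component of the level $1$
$q$KZ solution, and its module of sections degenerates to a direct sum of toric
complete intersections indexed by plane partitions. The Hilbert series of this
module factors completely, so that the degeneration follows from a dimension count
in each degree. The required initial forms are found by reading the Gr\"obner weight
as a sum of squared heights of lattice paths.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{KZJ} Knutson and Zinn-Justin attach a sheaf to the conormal variety of each
Grassmannian Schubert variety, and make three conjectures tying it to the
Temperley--Lieb loop model. Their main result settles the conjectures when the
Schubert variety is itself a Grassmannian, and explains the resulting formula by a
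Gr\"obner degeneration of the module $\Gamma$ of global sections, with one summand
for each plane partition in an $a\times b\times c$ box. We reprove both halves of this
result, with the same weights and generators, as Theorems~\ref{thm:K}
and~\ref{thm:degen} below. For other Schubert varieties, which we do not treat, see the
review and announcement \cite{ZJ18}.

The proof rests on the fact that $\Gamma$, a graded module over a polynomial ring
$R$, has Hilbert series
\begin{equation}\label{eq:hilb}
|PP(a,b,c)|\ \frac{(1-t)^{ab+ac}\,(1-t^2)^{bc}}{(1-t)^{\dim R}} .
\end{equation}
Each proposed summand is a complete intersection of $ab+ac$ hyperplanes and $bc$
quadrics, so their direct sum has the same series. It therefore suffices to recognize
their equations as initial forms. In \cite{KZJ} only degrees are compared. That takes
the degree of a quiver locus, extracted from the pipe dream formula of \cite{KMS}, and
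a prior proof, through a fine grading, that each summand is a domain. Neither is
needed here.

There are two further simplifications. The Gr\"obner weight is half the sum of the
squared heights of the vertices of some lattice paths, and one inequality between
squares then replaces the double induction in Stiefel coordinates of \cite[\S5.1]{KZJ}.
On the loop side, a count of the strands crossing a vertical line replaces the
induction and case analysis of \cite[\S2.3]{KZJ}.

Several ingredients are borrowed. The polynomial $\Phi$ of \S\ref{ssec:char}, its
reduction to a Schur function by a homography, and its expansion \eqref{eq:tilings} are
due to Zinn-Justin \cite{ZJ06}, who met $\Phi$ in the ground state of the loop model.
We reprove what we use; what we add is that this reduction gives \eqref{eq:hilb}, and
with it the degeneration. From \cite{KZJ} we keep the choice of relations, the use of
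the Yang--Baxter equation and of Bott's theorem, and the specialization argument that
ends \S\ref{sec:conclusion}. That paper also points out that its second conjecture
is accessible by localization. Certifying a Gr\"obner basis by a Hilbert series is a
standard device (see \cite{St} for determinantal ideals), and so is counting the
intersections of a Temperley--Lieb diagram with vertical lines (see \cite{FG}).
Formula \eqref{eq:hilb} is akin to the Ulrich property of certain rank one modules
over determinantal rings \cite{BRW}.

\subsection{Subsets and loop configurations}\label{ssec:loops}
Throughout, $N$ is even, $0\le b\le n$, $0\le c\le N-n$, and $a:=N/2-b-c$. Cut
$[N]:=\{1,\ldots,N\}$ into three consecutive \defn{blocks} $I,J,K$, of sizes $N-n-c$,
$b+c$, $n-b$. Let $r$ be the $n$-subset made of $K$ and the $b$ smallest elements of $J$;
it encodes the $c\times b$ rectangle. For subsets of equal size, $s\le s'$ means that
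$|s\cap[q]|\ge|s'\cap[q]|$ for all $q$. This is the entrywise order on their increasing
lists of elements.

To obtain the \defn{link pattern} of a subset of $[N]$, put a closing bracket at each of
its elements and an opening bracket elsewhere, and join matching brackets by chords.
No chord of $r$ has both ends in the same block.

A \defn{Completely Packed Loop configuration} (CPL) fills each square of an $n\times N$
grid with one of two plaquettes. Type $\wa$ joins North to West and East to South;
type $\wb$ joins North to East and West to South. In row $i$ and column $j$ they have
weights $\wa(y_i/z_j)$ and $\wb(y_i/z_j)$, and each closed loop has weight $\tau$, where
\[
\wa(x)=t^{-1/2}x^{1/2}-t^{1/2}x^{-1/2},\qquad \wb(x)=x^{-1/2}-x^{1/2},\qquad
\tau=t^{1/2}+t^{-1/2}.
\]
A CPL has \defn{top-connectivity} $r$ if each of its open strands is bottom--left,
bottom--right, bottom--top, left--top or top--top, and the top--top strands are the
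chords of $r$. By planarity and a count of the endpoints on each side, an unmatched top
point is then joined to the left side if it lies in $r$, and to the bottom otherwise.
Let $Z_r$ be the sum, over these CPLs, of the product of the weights.

\subsection{The conormal bundle}
For $s\subseteq[N]$ let $\CC^s\subseteq\CC^N$ be the coordinate subspace, of row vectors.
The Schubert variety of $r$ is
\[
X=\{V\oplus\CC^K:\ V\subseteq\CC^J,\ \dim V=b\}\ \cong\ Gr(b,b+c).
\]
A cotangent vector to $Gr(n,N)$ at a subspace is an $N\times N$ matrix $M$ that kills the
subspace and has its rows in it. The conormal bundle $CX$ of $X$ is given by
\[
M=\begin{pmatrix}0&B&\star\\0&0&C\\0&0&0\end{pmatrix},\qquad
\text{the rows of $B$ lie in $V$},\qquad VC=0 .
\]
Let $R$ be the polynomial ring in the entries of $B,C,\star$, with rows and columns
numbered from $1$ in each block, and let $\mu:CX\to\Spec R$ forget $V$. If $p_s$,
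$s\in\binom{[b+c]}{b}$, are the Pl\"ucker coordinates of $V$, then on $CX$
\begin{equation}\label{eq:rels}
\sum_{j\in u}\pm B_{ij}\,p_{u\setminus j}=0,\qquad
\sum_{j\notin v}\pm C_{jk}\,p_{v\cup j}=0,\qquad
\sum_j B_{ij}C_{jk}=0,
\end{equation}
for all $u,v\subseteq[b+c]$ with $|u|=b+1$ and $|v|=b-1$. The signs will not matter.

The torus $T=(\CC^\times)^N\times\CC^\times$ acts on $T^*Gr(n,N)$. The function $M_{ij}$
has character $tz_i/z_j$, and the Pl\"ucker coordinate of an $n$-subset $s$ has character
$\prod_{i\in s}z_i^{-1}$. The sheaf that \cite{KZJ} attaches to the rectangle is
\[
\sigma_r:=\text{the pullback of $\calO(a)$ from $Gr(n,N)$ to $CX$}.
\]
Put $\Gamma:=H^0(CX;\sigma_r)$, and let $\pi_*[\sigma_r]$ be the alternating sum of the
$T$-characters of the $H^i(CX;\sigma_r)$.

\subsection{The $q$KZ polynomial and the formulae}\label{ssec:qKZ}
When $N=2n$, let $LP(N)$ be the set of $n$-subsets whose brackets are all matched; it
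contains $r$ exactly when $a\ge0$. A polynomial in $z_1,\ldots,z_N$ over $\CC(t^{1/2})$
obeys the \defn{wheel condition} if it vanishes whenever $z_k=tz_j=t^2z_i$ with $i<j<k$.
By \cite{Ka,Pa,DFZJ}, such a polynomial of degree at most $n(n-1)$ is determined by its
values at the points
\[
\zeta_s:\quad z_i=t^{1/2}\ \ (i\in s),\qquad z_i=t^{-1/2}\ \ (i\notin s),
\qquad\qquad s\in LP(N).
\]
The component $\Psi_r$ of the level $1$ $q$KZ solution is by definition the one with
$\Psi_r(\zeta_s)=\delta_{r,s}\tau^{bc}$. For $a\ge0$, the set of \defn{plane partitions}
$PP(a,b,c)$ consists of the chains $S=(s_1\le\cdots\le s_a)$ in $\binom{[b+c]}{b}$.
Finally, put
\begin{gather*}
m_r=t^{bc/2}\prod_{i\in I}z_i^{-n/2}\prod_{i\in J}z_i^{b-n/2}\prod_{i\in K}z_i^{b+c-n/2},
\qquad
\tilde m_r=m_r\prod_{i=1}^N z_i^{n/2+1-i},\\
[i,j]_d=\frac{t^{-d/2}z_j-t^{d/2}z_i}{t^{-1/2}-t^{1/2}} .
\end{gather*}

\begin{thm}[Knutson--Zinn-Justin]\label{thm:K}\leavevmode
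\begin{enumerate}
\item $Z_r$ is symmetric in the $y_i$, and $m_rZ_r\prod_{i,j=1}^n\wa(y_i/y_j)^{-1}$
represents $[\sigma_r]\in K_T(T^*Gr(n,N))$. That is, for each $n$-subset $s$, substituting
$(z_i)_{i\in s}$ for the $y$'s gives the restriction $[\sigma_r]|_s$ to the fixed point $\CC^s$.
\item Let $N=2n$. If $a<0$ then $\pi_*[\sigma_r]=0$, and if $a\ge0$ then
\[
\pi_*[\sigma_r]=(1-t)^{n(n-1)}\,\tilde m_r\,\Psi_r\prod_{1\le i<j\le N}(1-tz_i/z_j)^{-1}.
\]
\item Let $N=2n$ and $a\ge0$. Then $\Psi_r$ is a sum, indexed by $PP(a,b,c)$, of products of
$n(n-1)$ factors $[i,j]_d$ with $d\in\{1,2\}$, namely \eqref{eq:psi} below.
\end{enumerate}
\end{thm}

These are Conjectures 1--3 of \cite{KZJ} for a rectangle. The third is phrased there as a
sum over Fully Packed Loops with link pattern $r$; as in \cite{KZJ}, one renames the index
set by the bijection of \cite{DFZJZ} between those and $PP(a,b,c)$.

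\subsection{Lattice paths and the degeneration theorem}\label{ssec:paths}
Let $N=2n$ and $a\ge0$, so that the blocks have sizes $a+b$, $b+c$, $a+c$. Over the strip
$0\le q\le b+c$ draw the lines
\[
U_i(q)=a-i+\tfrac34+\tfrac q2\quad(i\in[a+b]),\qquad
D_k(q)=k-\tfrac14-\tfrac q2\quad(k\in[a+c]).
\]
The lines $U_i$ and $D_k$ cross at $q=i+k-a-1$. The segment of a line over $[j-1,j]$ is
its \defn{edge of index} $j$. We identify the edges of index $j$ of $U_i$ and $D_k$ with
the variables $B_{ij}$ and $C_{jk}$.

Any $a$-tuple $S=(s_1,\ldots,s_a)$ in $\binom{[b+c]}b$, chain or not, gives a monomial
$p_S=p_{s_1}\cdots p_{s_a}$ and $a$ paths, with heights
\[
h_\ell(q)=\ell-\tfrac14+\tfrac q2-|s_\ell\cap[q]|,\qquad q=0,\ldots,b+c .
\]
Step $j$ of path $\ell$ goes down if $j\in s_\ell$ and up otherwise. After $d$ down steps
and $u$ up steps the path is at the crossing of $U_{a+1-\ell+d}$ and $D_{\ell+u}$. So steps
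are edges, and the crossings on the boundary of the strip are exactly the endpoints of the
paths. The paths are disjoint if and only if $S\in PP(a,b,c)$. In that case, call a crossing
in the strip a \defn{hole} if no path visits it; see Figure~\ref{fig:paths}. Up steps, down
steps and holes are the lozenges of types $B$, $C$ and $BC$ of \cite{KZJ}, with the same
coordinates.

\begin{figure}
\begin{tikzpicture}[x=1.3cm,y=0.9cm]
\foreach \i in {1,...,4}{
  \draw[gray] (0,2.75-\i) -- (4,4.75-\i);
  \draw[gray] (0,\i-0.25) -- (4,\i-2.25);}
\draw[dotted] (0,-1.5) node[below] {$\scriptstyle q=0$} -- (0,4);
\draw[dotted] (4,-1.5) node[below] {$\scriptstyle q=b+c$} -- (4,4);
\draw[ultra thick,red!50!black] (0,0.75)--(1,0.25)--(2,0.75)--(3,0.25)--(4,0.75);
\draw[ultra thick,red!50!black] (0,1.75)--(1,2.25)--(2,1.75)--(3,2.25)--(4,1.75);
\foreach \x/\y in {1/1.25,3/1.25,2/-0.25,2/2.75}
  \node[circle,draw,fill=white,inner sep=2pt] at (\x,\y) {};
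\node[right] at (4,3.75) {$\scriptstyle U_1$};
\node[left] at (0,-1.25) {$\scriptstyle U_4$};
\node[right] at (4,-1.25) {$\scriptstyle D_1$};
\node[left] at (0,3.75) {$\scriptstyle D_4$};
\end{tikzpicture}
\caption{The paths and holes of $(\{1,3\},\{2,4\})\in PP(2,2,2)$.}\label{fig:paths}
\end{figure}

For $S\in PP(a,b,c)$, let $\calI_S\subseteq R$ be the ideal generated by
\begin{itemize}
\item the steps of the paths of $S$, and
\item the binomial $B_{iq}C_{qk}+B_{i,q+1}C_{q+1,k}$ for each hole $U_i\cap D_k$, where
$q=i+k-a-1$.
\end{itemize}
The two terms of the binomial are the pairs of edges to the left and to the right of the hole.

The \defn{weight} $\wt$ of an edge is the square of the height of its midpoint, and the
entries of $\star$ have weight $0$. The weight of a tuple is the total weight of its down
steps. Explicitly, with $s_{\ell,m}$ the $m$th smallest element of $s_\ell$,
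\[
\wt(B_{ij})=\left(\tfrac{j+1}2+a-i\right)^2,\qquad \wt(C_{jk})=\left(k-\tfrac j2\right)^2,\qquad
\wt(S)=\sum_{\ell,m}\left(\tfrac12s_{\ell,m}+\ell-m\right)^2 .
\]
Let $F$ be the free $R$-module with basis $(e_S)_{S\in PP(a,b,c)}$, where $e_S$ has weight
$\wt(S)$, degree $0$, and the $T$-character of $p_S$. Let $\calM$ be the kernel of
$F\to\Gamma$, $e_S\mapsto p_S$. The \defn{initial form} $\init(x)$ of an element of $R$ or
$F$ is the sum of its terms of least weight. For a submodule, $\init$ denotes the span of
the initial forms of its elements. Let $\mathfrak a\subseteq R$ be the ideal of the orbital
variety $\mu(CX)$.

\begin{thm}[Knutson--Zinn-Justin]\label{thm:degen}
Let $N=2n$ and $a\ge0$.
\begin{enumerate}
\item The higher cohomology of $\sigma_r$ vanishes, and $\Gamma\cong F/\calM$.
\item $\init(\calM)=\bigoplus_S\calI_Se_S$. Each listed generator of $\calI_Se_S$ is the
initial form of a relation \eqref{eq:rels} times a Pl\"ucker monomial, written in the basis
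of $F$. Thus these relations are a Gr\"obner basis, and $\Gamma$ degenerates to
$\bigoplus_S(R/\calI_S)\,e_S$, which has the same $T$-character.
\item Each $\Spec R/\calI_S$ is a toric variety, and a complete intersection of $ab+ac$
hyperplanes and $bc$ quadrics. These varieties are distinct, and they are the irreducible
components of $\Spec R/\init(\mathfrak a)$.
\end{enumerate}
\end{thm}

This contains Theorems 4--6 of \cite{KZJ}. Those are phrased over $R/\mathfrak a$ and
$R/\init(\mathfrak a)$, which gives the same quotient modules because
$\mathfrak aF\subseteq\calM$.

\subsection{Plan of the paper}
In \S\ref{sec:CPL} we prove Theorem~\ref{thm:K}(1); nothing later depends on it. In
\S\ref{sec:sections} we establish \eqref{eq:hilb}. In \S\ref{sec:degen} we find the
initial forms, and in \S\ref{sec:fiber} we compare Hilbert series to obtain
Theorem~\ref{thm:degen}. The rest of Theorem~\ref{thm:K} follows in \S\ref{sec:conclusion}.
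No result proved in \cite{KZJ} is used. The classical theorems that we quote are stated
where they are needed.

\section{The CPL partition function}\label{sec:CPL}
In this section $s$ is an $n$-subset of $[N]$.

\subsection{Wiring diagrams}
Consider wiring diagrams with $N+n$ wires running downward, each carrying a parameter.
Evaluate such a diagram in the Temperley--Lieb algebra, with loop weight $\tau$, by replacing
each crossing with
\[
1+\varphi(y/z)\,e,\qquad \varphi(x):=\frac{\wb(x)}{\wa(x)}=\frac{t^{1/2}(1-x)}{x-t}.
\]
Here $z$ and $y$ are the parameters entering from the left and from the right, $1$ is the
pair of vertical arcs, and $e$ is the pair of horizontal arcs. One has
\[
\varphi(1)=0,\qquad
\varphi(uv)\bigl(1-\varphi(u)\varphi(v)\bigr)=\varphi(u)+\varphi(v)+\tau\varphi(u)\varphi(v).
\]
The second identity is the Yang--Baxter equation, and its case $uv=1$ says that a double
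crossing cancels. Hence the value of a diagram depends only on its parameters and its
permutation.

Divide the upper endpoints, from left to right, into four \defn{groups}: the blocks $I,J,K$
of ``top'' points, then $n$ ``right'' points. Divide the lower endpoints into two groups:
$n$ ``left'' points, then $N$ ``bottom'' points. Let $\langle W\rangle$ be the total
coefficient, in the value of $W$, of the pairings with top-connectivity $r$. The rows and
columns of the grid, turned $45^\circ$ counterclockwise, form a diagram $G$ with
\[
Z_r=\langle G\rangle\prod_{i=1}^n\prod_{j=1}^N\wa(y_i/z_j).
\]

\begin{lem}\label{lem:groups}
$\langle W\rangle$ depends only on the multiset of triples (parameter, upper group, lower
group) of the wires of $W$.
\end{lem}

\begin{proof}
Top-connectivity $r$ never joins two points of one group. So if we attach a crossing at two
adjacent points of a group, its term $e$ contributes nothing and $\langle W\rangle$ is
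unchanged. Such crossings let us permute the endpoints in each group at will.
\end{proof}

In particular $Z_r$ is symmetric in the $y_i$, and in the $z_j$ with $j\in J$.

Now substitute $(z_i)_{i\in s}$ for the $y$'s. As $\varphi(1)=0$, we may undo the $n$ crossings
of $G$ where equal parameters meet. The wires starting at the top points in $s$ then end at
the left, and all others end at the bottom. By Lemma~\ref{lem:groups} we may replace $G$ with
the reduced diagram $W_s$ that moves the wires in $s$ to the first $n$ positions, keeping
their order and that of the other wires. Thus
\begin{equation}\label{eq:Zrs}
Z_{r,s}:=\Bigl(Z_r\prod_{i,j=1}^n\wa(y_i/y_j)^{-1}\Bigr)\Big|_s
=\langle W_s\rangle\prod_{i\in s,\ j\notin s}\wa(z_i/z_j).
\end{equation}
The last $n$ wires of $W_s$ meet no crossing, and we ignore them from now on.

\subsection{Triangularity}
\begin{lem}\label{lem:tri}
$\langle W_s\rangle=0$ unless $s\ge r$, and
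$\langle W_r\rangle=\prod_{i\in r,\ j\notin r,\ i>j}\varphi(z_i/z_j)$.
\end{lem}

\begin{proof}
For $1\le q<N$, the diagram $W_s$ has $\nu_s(q):=\min(n,q)-|s\cap[q]|$ crossings in the gap
between positions $q$ and $q+1$. Call the left points and the top points outside $r$
\emph{sources}, and the other endpoints \emph{sinks}. Under top-connectivity $r$ each open
strand joins a source to a sink. In positions $\le q$, sources outnumber sinks by $2\nu_r(q)$,
so at least that many strands traverse the gap. A crossing in the gap carries two arcs
across it if resolved as $e$, and none otherwise. Hence $\nu_s(q)\ge\nu_r(q)$ for all $q$,
which says $s\ge r$. Moreover, if $s=r$ then every crossing must be resolved as $e$.

It remains to examine that resolution of $W_r$. Orient the wires in $r$ upward and the others
downward. All wires then pass their crossings from left to right, so $e$ respects the
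orientation. Each strand therefore runs rightward from a source to a sink. There are no
loops, and by planarity the top-connectivity is $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}(1)}
We must show that $[\sigma_r]|_s=m_rZ_{r,s}$. The condition $s\ge r$ means
$K\subseteq s\subseteq J\cup K$, that is, $\CC^s\in X$. When it fails both sides vanish.
Permutations of $J$ act transitively on the remaining $s$, and both sides are equivariant
under them. So we may take $s=r$.

Each pair $i\in r$, $j\notin r$ gives a coordinate on $Gr(n,N)$ at $\CC^r$, of character
$z_i/z_j$, and a dual fiber coordinate, of character $tz_j/z_i$. The smooth subvariety $CX$ is
cut out by the former for $i>j$ and the latter for $i<j$. By the Koszul resolution,
\[
[\sigma_r]|_r=\prod_{i\in r}z_i^{-a}
\prod_{\substack{i\in r,\ j\notin r\\ i<j}}(1-tz_j/z_i)
\prod_{\substack{i\in r,\ j\notin r\\ i>j}}(1-z_i/z_j).
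\]
By \eqref{eq:Zrs} and Lemma~\ref{lem:tri}, $Z_{r,r}$ is the product over the same two sets
of pairs of, respectively,
\[
\wa(z_i/z_j)=(tz_j/z_i)^{-1/2}(1-tz_j/z_i)\qquad\text{and}\qquad
\wb(z_i/z_j)=(z_i/z_j)^{-1/2}(1-z_i/z_j).
\]
The prefactors contribute $t^{-bc/2}$, and give $z_i$ the exponent $\frac n2$,
$c-\frac{N-n}2$, $\frac n2-b$, $-\frac{N-n}2$ for $i$ in $I$, $J\cap r$, $J\setminus r$, $K$.
Multiplying by $m_r$ removes $t^{-bc/2}$ and turns these exponents into $0,-a,0,-a$. \qed

\section{The module of sections}\label{sec:sections}
We use Hodge's standard monomial theorem in the following form \cite[\S4]{BV}. For $a\ge0$, the
$p_S$ with $S\in PP(a,b,c)$ are a basis of the span of the Pl\"ucker monomials of degree $a$,
which is $H^0(X;\calO(a))$. Moreover, any product $p_sp_{s'}$ is a linear combination of
products
\begin{equation}\label{eq:hodge}
p_up_v\qquad\text{with}\quad u\le s,\quad u\le s',\quad u\sqcup v=s\sqcup s'\text{ as multisets.}
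\end{equation}

\subsection{Cohomology and generators}
\begin{prop}\label{prop:bott}
If $a\ge0$, then $\sigma_r$ has cohomology only in degree $0$, and the $p_S$ with
$S\in PP(a,b,c)$ generate $\Gamma$ over $R$. If $a<-|N/2-n|$, then all cohomology of
$\sigma_r$ vanishes.
\end{prop}

\begin{proof}
Let $\mathcal V$ and $\mathcal Q$ be the tautological sub- and quotient bundles on
$Gr(b,b+c)$. Using Schur functors, put
$E_\kappa=\mathbb S_{(\kappa_1,\ldots,\kappa_b)}\mathcal V^*\otimes
\mathbb S_{(\kappa_{b+1},\ldots,\kappa_{b+c})}\mathcal Q^*$.
Bott's theorem \cite[\S4.1]{We} says that if $\kappa$ is weakly decreasing, the only cohomology
of $E_\kappa$ is the irreducible $GL(b+c)$-module $H^0=\mathbb S_\kappa(\CC^{b+c})^*$. It
also says that $E_\kappa$ has no cohomology if $\kappa_m-m=\kappa_{m'}-m'$ for some $m\ne m'$.

The projection $CX\to X$ is affine, and sends $\sigma_r$ to
$\calO(a)\otimes\Sym\bigl((\mathcal V^*)^{\oplus|I|}\oplus\mathcal Q^{\oplus|K|}\bigr)\otimes\CC[\star]$.
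By the Cauchy formula each graded piece of this sheaf is a finite sum
$\bigoplus E_\kappa\otimes Y_\kappa$. Here the $Y_\kappa$ are vector spaces, and
\[
\kappa=(a+\lambda_1,\ldots,a+\lambda_b,\ -\rho_c,\ldots,-\rho_1)
\]
for partitions $\lambda,\rho$ with at most $|I|,|K|$ parts respectively.

If $a\ge0$, each $\kappa$ is weakly decreasing, which gives the vanishing. The submodule
generated by the $p_S$ is $GL(b+c)$-stable. By Schur's lemma its graded piece is
$\bigoplus H^0(E_\kappa)\otimes Y'_\kappa$ with $Y'_\kappa\subseteq Y_\kappa$. These sections
span every fiber of $\bigoplus E_\kappa\otimes Y_\kappa$, since $R$ surjects onto the functions
on each fiber of $CX\to X$ and the $p_S$ have no common zero. So $Y'_\kappa=Y_\kappa$.

If $a<-|N/2-n|$, then $\kappa_m=a$ for $|I|<m\le b$, and $\kappa_{m'}=0$ for
$b<m'\le b+c-|K|$. These two adjacent ranges are nonempty and have total length $-2a$. So we
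can choose $m'-m=-a$, and then $\kappa_m-m=\kappa_{m'}-m'$.
\end{proof}

This proves Theorem~\ref{thm:degen}(1) and the case $a<0$ of Theorem~\ref{thm:K}(2).
\emph{From now on $N=2n$ and $a\ge0$.}

\subsection{The character and the Hilbert series}\label{ssec:char}
Write $\hat\jmath=a+b+j$ and $\hat k=a+2b+c+k$ for the $j$th element of $J$ and the $k$th
element of $K$, and set
\[
\alpha_i=tz_i,\qquad\beta_j=z_{\hat\jmath},\qquad\gamma_k=z_{\hat k}/t
\qquad(i\in[a+b],\ j\in[b+c],\ k\in[a+c]).
\]
Then $B_{ij}$ and $C_{jk}$ have characters $\alpha_i/\beta_j$ and $\beta_j/\gamma_k$.
Following \cite{ZJ06}, define
\begin{equation}\label{eq:Phi}
\Phi=\sum_{s\in\binom{[b+c]}b}
\frac{\prod_{j\in s}\prod_k(\gamma_k-\beta_j)\ \prod_{j'\notin s}\prod_i(\beta_{j'}-\alpha_i)}
{\prod_{j\in s,\ j'\notin s}(\beta_{j'}-\beta_j)} .
\end{equation}
This is a polynomial, because it is symmetric in the $\beta_j$ and has at worst simple poles,
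along $\beta_j=\beta_{j'}$.

The localization formula \cite{AB} expresses the equivariant Euler characteristic of a vector
bundle on $X$ as a sum over the fixed points. Each contributes the character of the fiber,
divided by $\prod(1-\chi)$, with $\chi$ running over the characters of local coordinates.
At $V=\CC^s$ these are the $\beta_j/\beta_{j'}$ with $j\in s$, $j'\notin s$. The fiber of $CX$
there is cut out of $\Spec R$ by the $B_{ij'}$ with $j'\notin s$ and the $C_{jk}$ with $j\in s$.
Applying the formula in each degree, we get
\begin{align}
\operatorname{ch}\Gamma=\pi_*[\sigma_r]
&=\operatorname{ch}R\ \prod_kz_{\hat k}^{-a}\ \sum_s
\frac{\prod_{j\in s}\bigl(\beta_j^{-a}\prod_k(1-\beta_j/\gamma_k)\bigr)
\prod_{j'\notin s}\prod_i(1-\alpha_i/\beta_{j'})}
{\prod_{j\in s,\ j'\notin s}(1-\beta_j/\beta_{j'})}\notag\\
&=\operatorname{ch}R\ \prod_j\beta_j^{-a}\ \prod_k\bigl(z_{\hat k}^{-a}\gamma_k^{-b}\bigr)\ \Phi .
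\label{eq:char}
\end{align}
Here $\operatorname{ch}R=\prod(1-tz_i/z_j)^{-1}$, over the $i<j$ in different blocks.

\begin{prop}\label{prop:hilb}
The Hilbert series of $\Gamma$ is \eqref{eq:hilb}.
\end{prop}

\begin{proof}
Set all $\alpha_i=\alpha$ and all $\gamma_k=\gamma$. As in \cite[\S4]{ZJ06}, make the
substitution
\[
\xi_j=\frac{\gamma-\beta_j}{\beta_j-\alpha},\qquad\text{so that}\qquad
\xi_j-\xi_{j'}=\frac{(\gamma-\alpha)(\beta_{j'}-\beta_j)}{(\beta_j-\alpha)(\beta_{j'}-\alpha)} .
\]
Term by term, \eqref{eq:Phi} becomes
\[
\Phi=(\gamma-\alpha)^{bc}\prod_j(\beta_j-\alpha)^a\
\sum_s\frac{\prod_{j\in s}\xi_j^a}{\prod_{j\in s,\ j'\notin s}(1-\xi_{j'}/\xi_j)} .
\]
The last sum is the localization formula for $\calO(a)$ on $Gr(b,b+c)$ itself, so it equals
$\sum_{S\in PP(a,b,c)}\prod_\ell\prod_{j\in s_\ell}\xi_j$. Setting also all $\beta_j=\beta$,
we obtain
\[
\Phi=|PP(a,b,c)|\ (\beta-\alpha)^{ac}(\gamma-\beta)^{ab}(\gamma-\alpha)^{bc}.
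\]
The Hilbert series is \eqref{eq:char} at $z_1=\cdots=z_N=1$, where
$(\alpha,\beta,\gamma)=(t,1,t^{-1})$. This gives \eqref{eq:hilb}.
\end{proof}

\section{The degeneration}\label{sec:degen}

\subsection{Weights and straightening}
For every $a$-tuple $S$ we have
\begin{equation}\label{eq:energy}
\wt(S)=\frac12\sum_{\ell=1}^a\sum_{q=0}^{b+c}h_\ell(q)^2+\text{a constant independent of $S$}.
\end{equation}
Indeed, any two tuples are connected by moves that turn a valley of one path into a peak, and
their inverses. If the valley has height $h$, the move adds $(h+\frac34)^2-(h+\frac14)^2$ to
the left side and $\frac12(h+1)^2-\frac12h^2$ to the right. Both equal $h+\frac12$.

\begin{lem}\label{lem:straight}
If the tuple $S$ is not a chain, then $p_S$ is a linear combination of monomials $p_{S'}$ with
$S'\in PP(a,b,c)$ and $\wt(S')>\wt(S)$.
\end{lem}

\begin{proof}
Choose $\ell$ with $s_\ell\not\le s_{\ell+1}$, expand $p_{s_\ell}p_{s_{\ell+1}}$ by
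\eqref{eq:hodge}, and in each term put $u,v$ in the places $\ell,\ell+1$. At each $q$ the sum
$h_\ell+h_{\ell+1}$ is unchanged. The difference $h_{\ell+1}-h_\ell$ was $1+d$, where
$d=|s_\ell\cap[q]|-|s_{\ell+1}\cap[q]|$, and it is now at least $1+|d|$. So
$h_\ell^2+h_{\ell+1}^2$ never decreases, and it increases wherever $d<0$, which happens for
some $q$. By \eqref{eq:energy} the weight has increased. Repeat; the process stops because
there are finitely many tuples.
\end{proof}

\subsection{The linear and quadratic equations}
\begin{prop}\label{prop:init}
For $S\in PP(a,b,c)$, each listed generator of $\calI_Se_S$ is the initial form of a relation
\eqref{eq:rels} times a Pl\"ucker monomial. In particular
$\bigoplus_S\calI_Se_S\subseteq\init(\calM)$.
\end{prop}

\begin{proof}
If a line $L$ has slope $\epsilon/2$, with $\epsilon=\pm1$, and edges $x_1,\ldots,x_{b+c}$, then
\begin{equation}\label{eq:slide}
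\wt(x_{q+1})-\wt(x_q)=\left(L(q)+\tfrac\epsilon4\right)^2-\left(L(q)-\tfrac\epsilon4\right)^2
=\epsilon L(q).
\end{equation}

\emph{Holes.} For a hole $U_i\cap D_k$ take the relation $\sum_jB_{ij}C_{jk}\,p_S$. From
term $q$ to term $q+1$ the weight changes by $U_i(q)-D_k(q)$. This is negative to the left of
the hole, zero at the hole, and positive to its right. So the initial form is the binomial of
the hole, times $e_S$.

\emph{Steps.} Suppose that step $m$ of path $\ell$ is the edge $x_m$ of $L$. If $L=U_i$, take
the first relation of \eqref{eq:rels} with $u=s_\ell\cup m$. If $L=D_k$, take the second with
$v=s_\ell\setminus m$. Multiply by the $p_{s_{\ell'}}$ with $\ell'\ne\ell$. Up to sign, the
result is
\[
x_m\,p_S+\sum_j\pm\,x_j\,p_{S^j}.
\]
Here $j$ runs over the steps of path $\ell$ whose direction is opposite to that of step $m$,
and $S^j$ arises from $S$ by exchanging the directions of these two steps.

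Let $\eta$ be the sign of $j-m$. The exchange adds $-\epsilon\eta$ to $h_\ell(q)$ for
$\min(j,m)\le q<\max(j,m)$. Summing over these $q$, we get from \eqref{eq:energy}
and~\eqref{eq:slide}
\[
\wt(x_j)+\wt(S^j)-\wt(x_m)-\wt(S)=\sum_q\Bigl(\tfrac12+\epsilon\eta\bigl(L(q)-h_\ell(q)\bigr)\Bigr).
\]
The function $\epsilon(L-h_\ell)$ is weakly increasing and vanishes along step $m$, so every
summand is at least $\frac12$. By Lemma~\ref{lem:straight}, straightening $p_{S^j}$ can only
raise the weight further. So the initial form is $x_me_S$.
\end{proof}

\section{The special fiber}\label{sec:fiber}

\subsection{One summand}
Fix $S\in PP(a,b,c)$. Its paths have $ac$ up steps and $ab$ down steps.

\begin{lem}\label{lem:count}
On each line $D_k$, the holes and the down steps number $b$ in total. Hence there are $bc$
holes.
\end{lem}

\begin{proof}
Path $\ell$ meets $D_k$ if and only if $k-c\le\ell\le k$, and it then has one more vertex
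than steps on $D_k$. The other paths number $\max(0,a-k)+\max(0,k-c-1)$, and so do the
crossings of $D_k$ outside the strip. Counting all $a+b$ crossings of $D_k$ therefore gives
$a+b=a+\#\text{holes}+\#\text{steps}$. Summing over $k$, there are $b(a+c)-ab$ holes.
\end{proof}

\begin{prop}\label{prop:toric}
The listed generators of $\calI_S$ form a regular sequence. The ring $R/\calI_S$ is isomorphic
to a subalgebra of a Laurent polynomial ring generated by monomials. The only variables in
$\calI_S$ are the steps of $S$.
\end{prop}

\begin{proof}
Fix an index $m$. Choose a monomial order that first compares the sums of $|j-m|$ over the
edges in a monomial, $j$ being the index of the edge. The leading term of the binomial of a
hole at abscissa $q$ is then its left pair of edges if $q<m$, and its right pair if $q\ge m$.
So an edge of index less than $m$ can occur in such a term only for the hole at its right end,
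an edge of index greater than $m$ only for the hole at its left end, and an edge of index $m$
never. Also, no step touches a hole.

The leading terms of the generators are thus pairwise coprime. Homogeneous polynomials with
this property are a Gr\"obner basis and a regular sequence \cite[Ch.~15]{Ei}. An edge of
index $m$ that is not a step divides none of the leading terms, so it is a nonzerodivisor
modulo $\calI_S$.

As $m$ was arbitrary, $R/\calI_S$ embeds in its localization at all the edges that are not
steps. There, each binomial expresses the edge $C_{q+1,k}$ to the right of its hole as minus a
Laurent monomial in the other three edges. Eliminating these $bc$ variables from left to right
leaves a Laurent polynomial ring over $\CC[\star]$, in which every edge that is not a step is
a monomial up to sign.
\end{proof}

\subsection{The whole module}
\begin{proof}[Proof of Theorem~\ref{thm:degen}(2)]
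Proposition~\ref{prop:init} gives a graded surjection
\[
\bigoplus_{S\in PP(a,b,c)}(R/\calI_S)\,e_S\ \twoheadrightarrow\ F/\init(\calM).
\]
Passing to initial forms preserves the dimension of each $T$-eigenspace of $\calM$. So the
target has the character of $F/\calM=\Gamma$, and its Hilbert series is \eqref{eq:hilb} by
Proposition~\ref{prop:hilb}. The source also has Hilbert series \eqref{eq:hilb}, by
Lemma~\ref{lem:count} and the first assertion of Proposition~\ref{prop:toric}. Hence the
surjection is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degen}(3)]
By Lemma~\ref{lem:count} and Proposition~\ref{prop:toric}, the $\calI_S$ are distinct primes of
the same height, and define toric complete intersections of the stated kind. It remains to see
that $\bigcap_S\calI_S$ is the radical of $\init(\mathfrak a)$. Note that $\mathfrak a$ is the
annihilator of $\Gamma$, since $\sigma_r$ is a line bundle on an integral variety and
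$\Gamma\neq0$.

If $f\in\mathfrak a$, then $fe_S\in\calM$, so $\init(f)\in\calI_S$ for every $S$.

Conversely, $\bigcap_S\calI_S$ is spanned by elements $f$ that are homogeneous for $\wt$. For
such an $f$, each $fe_S$ is the initial form of some $fe_S-\sum_{S'}g_{SS'}e_{S'}\in\calM$,
where all terms of $g_{SS'}$ have weight greater than $\wt(f)+\wt(S)-\wt(S')$. By Cramer's
rule $\det(f\cdot\mathrm{Id}-g)$ annihilates $\Gamma$, and its initial form is
$f^{|PP(a,b,c)|}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We finish by proving parts (2) and (3) of Theorem~\ref{thm:K} for $a\ge0$.

\subsection{The sum over plane partitions}
The character of the complete intersection $(R/\calI_S)e_S$ is that of $Re_S$, times one factor
$1-\chi$ for each generator of $\calI_S$ of character $\chi$. The character of $e_S$ is
$\prod_kz_{\hat k}^{-a}$, times $\beta_j^{-1}$ for each down step of index $j$. There are $a$
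steps of each index, and $b$ holes and down steps on each $D_k$. So comparing
Theorem~\ref{thm:degen}(2) with \eqref{eq:char} gives
\begin{equation}\label{eq:tilings}
\Phi=\sum_{S\in PP(a,b,c)}\ \prod_{\text{steps }B_{ij}}(\beta_j-\alpha_i)
\prod_{\text{steps }C_{jk}}(\gamma_k-\beta_j)\prod_{\text{holes }U_i\cap D_k}(\gamma_k-\alpha_i).
\end{equation}
Write $i\prec j$ if $i<j$ lie in the same block, and define
\[
\Psi:=(1-t)^{-n(n-1)}\,t^{ab+bc/2}\ \Phi\prod_{i\prec j}(z_j-tz_i).
\]
Its degree is $ab+ac+bc+\binom{a+b}2+\binom{b+c}2+\binom{a+c}2=n(n-1)$. Since
\[
\tilde m_r=t^{bc/2}\prod_{i=1}^{a+b}z_i^{1-i}\prod_{j=1}^{b+c}z_{\hat\jmath}^{1-j-a}
\prod_{k=1}^{a+c}z_{\hat k}^{1-k-a-b},
\]
formula \eqref{eq:char} is Theorem~\ref{thm:K}(2) with $\Psi$ in place of $\Psi_r$. Using
$z_j-tz_i=(1-t)[i,j]_1$ and $t^{1/2}(\gamma_k-\alpha_i)=(1-t)[i,\hat k]_2$, we can rewrite
\eqref{eq:tilings} as
\begin{equation}\label{eq:psi}
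\Psi=\prod_{i\prec j}[i,j]_1\sum_{S\in PP(a,b,c)}\ \prod_{\text{steps }B_{ij}}[i,\hat\jmath]_1
\prod_{\text{steps }C_{jk}}[\hat\jmath,\hat k]_1\prod_{\text{holes }U_i\cap D_k}[i,\hat k]_2 .
\end{equation}
This is Theorem~\ref{thm:K}(3) for $\Psi$. So it remains to show that $\Psi=\Psi_r$.

\subsection{Identification with $\Psi_r$}
Consider a triple of positions in the wheel condition. If two consecutive members of the triple
lie in one block, a factor $z_j-tz_i$ of $\Psi$ vanishes. Otherwise the condition reads
$\alpha_i=\beta_j=\gamma_k$ for some $i,j,k$. This kills every term of \eqref{eq:Phi}, whether
or not $j\in s$.

Now evaluate \eqref{eq:psi} at $\zeta_s$, for $s\in LP(N)$. There
\[
[i,j]_1=\begin{cases}
t^{1/2}&i,j\in s,\\ t^{-1/2}&i,j\notin s,\\ \tau&i\in s,\ j\notin s,\\ 0&i\notin s,\ j\in s.
\end{cases}
\]
So $\Psi(\zeta_s)=0$ unless $s$ meets each block in an initial segment. As $1\notin s$ and
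$N\in s$, that forces $s\cap I=\varnothing$ and $K\subseteq s$, hence $s=r$.

At $\zeta_r$ the first product in \eqref{eq:psi} equals $\tau^{bc}t^{(ac-ab)/2}$. An up step of
index at most $b$ contributes $0$, so only $S=([b],\ldots,[b])$ survives in the sum. Its steps
contribute $t^{(ab-ac)/2}$, and each of its holes contributes $1$. Thus
$\Psi(\zeta_r)=\tau^{bc}$, and $\Psi=\Psi_r$ by \S\ref{ssec:qKZ}. \qed

\end{document}
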